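\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\ball}{{\mathbb B}}
\newcommand{\sph}{{\mathbb S}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[A Koszul proof of the Douglas--Tang--Yu theorem]{A Koszul Proof of the Analytic Grothendieck Riemann Roch Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

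\begin{document}

\begin{abstract}
Let $I$ be a polynomial ideal that defines a complete intersection which is smooth along the unit sphere and transverse to it. Douglas, Tang, and Yu proved that the closure of $I$ in the Bergman space and the quotient $Q_I$ are essentially normal, and that $Q_I$ represents the fundamental class of the boundary of the variety. We derive both statements from one elementary inequality for the Koszul complex of the generators of $I$. This argument takes place on the ball, and the only index formula that it needs is the one for the sphere. We then pass to the Bergman spaces of the variety by inserting explicit weights into two classical $L^2$ estimates.
\end{abstract}
\maketitle

\section{Introduction}

The Grothendieck-Riemann-Roch theorem is simplest for the embedding of a complete intersection, because a single Koszul complex both resolves the structure sheaf and represents the Thom class. In this article we show that the same complex gives a short proof of the analytic theorem of Douglas, Tang, and Yu \cite{dty}.

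Let $\ball^m$ be the unit ball of $\C^m$ and $\sph=\sph^{2m-1}$ its boundary. Let $I\subset A=\C[z_1,\dots,z_m]$ be the ideal generated by the components of $p=(p_1,\dots,p_M)$, where $k:=m-M\geq 2$. Put $Z_I=p^{-1}(0)$, $\Omega_I=Z_I\cap\ball^m$, and $\partial\Omega_I=Z_I\cap\sph$. Our hypothesis is that of \cite{dty}, and it is in force throughout.

\begin{assumption}\label{ass}
At every point of $\partial\Omega_I$,
\begin{enumerate}
\item the differential $dp$ has rank $M$;
\item $Z_I$ is transverse to $\sph$.
\end{enumerate}
\end{assumption}

The $CR$-structure of the manifold $\partial\Omega_I$ determines a spin$^c$ structure, and hence a fundamental class $[\partial\Omega_I]\in K_1(\partial\Omega_I)$. The set $\Sigma_I$ of points of $\Omega_I$ where $dp$ has rank less than $M$ is compact and analytic, so it is finite. Let $dV_I$ be the euclidean volume on $\Omega_I^0=\Omega_I\setminus\Sigma_I$, and let $\rho<0$ be a defining function of $\Omega_I$. We write $L^2_{a,s}(\Omega_I)$ for the space of holomorphic functions in $L^2(\Omega_I^0,(-\rho)^sdV_I)$. Finally, $\bar I$ is the closure of $I$ in $L^2_a(\ball^m)$, and $Q_I=L^2_a(\ball^m)/\bar I$. A Hilbert $A$-module is essentially normal if the coordinate operators and their adjoints commute modulo compact operators.

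\begin{theorem}[Douglas--Tang--Yu]\label{thm:main}
Under Assumption \ref{ass}, the following hold.
\begin{enumerate}
\item The modules $\bar I$ and $Q_I$ are essentially normal.
\item $[Q_I]=[\partial\Omega_I]$ in $K_1(\partial\Omega_I)$.
\item Restriction to $\Omega_I$ is an isomorphism of $Q_I$ onto $L^2_{a,M}(\Omega_I)$. For every $s\geq0$, the module $L^2_{a,s}(\Omega_I)$ is essentially normal and has the same class as $Q_I$.
\end{enumerate}
\end{theorem}

This comprises Corollary 1.3 and Theorems 1.4 and 1.5 of \cite{dty}, together with the theorem of its appendix, which is joint with K. Wang. The Dolbeault form of the index theorem, \cite[Theorem 1.2]{dty}, is the starting point there and becomes a consequence here.

\begin{corollary}\label{cor:neumann}
The operator $D_N=\dbar+\dbar^*$ on $\Omega^0_I$, with the $\dbar$-Neumann condition, defines a class in $K_0(\overline\Omega_I,\partial\Omega_I)$, and $\partial[D_N]=[\partial\Omega_I]$.
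\end{corollary}

The proof of (1) and (2) in \cite{dty} goes through the variety. It uses resolution of singularities, the $\dbar$-Neumann problem on a singular space, Boutet de Monvel's index theorem \cite{boutet} in the form given by Baum, Douglas, and Taylor \cite{bdt}, and an extension operator built from integral formulas. There are now other proofs of (1), in greater generality. Engli\v{s} and Eschmeier \cite{ee} use generalized Toeplitz operators to treat smooth varieties and cones that are smooth off the origin, and Ding \cite{ding} allows interior singularities. Douglas and Y. Wang \cite{dw} prove a reverse Carleson inequality on the variety; see also \cite{wx}. Bruce and Dor-On \cite{bruce} and Ding, Fang, and Tang \cite{dft1} have recently obtained essential normality for all homogeneous ideals. The preprint \cite{dft2} treats all polynomial ideals, by boundary rescalings, limits in a Hilbert scheme, and a Gaussian uniqueness theorem. The main theorems of these three preprints do not identify the $K$-homology class.

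Our proof of (1) and (2) does no analysis on $Z_I$, and the singular points never appear in it. Let $D$ be the Dirac operator of the Koszul complex of $p$ on $L^2_a(\ball^m)$. Its square is the sum of two terms. The first is positive away from $\partial\Omega_I$. The second is made of commutators, and in positive exterior degree its leading part is positive on $\partial\Omega_I$ by Assumption \ref{ass}. It follows that the sign of $D$ essentially commutes with the coordinates, which gives (1). A linear homotopy from this sign to the Thom element gives (2).

\begin{remark}\label{rmk:inputs}
Parts (1) and (2) rely only on the Toeplitz extension of the ball and on formal properties of $K$-homology. Part (3) is not needed for them. Its proof uses the general theorems of H\"ormander and of Ohsawa-Takegoshi. For Corollary \ref{cor:neumann}, and nowhere else, we quote the compactness theorem of {\O}vrelid and Ruppenthal \cite{or}, as \cite{dty} does. That theorem is what makes $D_N$ a cycle, and we do not claim to simplify it.
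\end{remark}

\begin{remark}
Several ideas are borrowed. Dirac operators of commuting tuples are studied in \cite{arveson}. For a homogeneous principal ideal, Guo and K. Wang \cite{gw} factored the commutators of the projection through the inverse square root of the number operator. Shalit \cite{shalit} and Eschmeier \cite{eschmeier} deduced essential normality from estimates of division type. The closest antecedent of our proof of (2) is \cite[Sec.~3.4]{bltw}, where an equivariant Toeplitz index is transferred to a sphere microlocally, by a Koszul complex and the Bott element. In Sec.~\ref{sec:variety}, the use of powers of a defining function in $L^2$ estimates is in the spirit of \cite{bc} and \cite{dh}. The Fuglede-Putnam argument and the passage to a slightly larger ball come from \cite{dty}.
\end{remark}

Parts (1), (2), and (3) of Theorem \ref{thm:main} are proved in Sec.~\ref{sec:koszul}, \ref{sec:index}, and \ref{sec:variety} respectively. Corollary \ref{cor:neumann} is proved at the end of Sec.~\ref{sec:variety}.

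\section{The Koszul complex on the ball}\label{sec:koszul}

In this section we prove Theorem \ref{thm:main}(1). The letters $B$ and $K$ denote bounded and compact operators that may change from line to line.

\subsection{Toeplitz operators}
Put $H=L^2_a(\ball^m)$. Let $P$ be the Bergman projection, $T_f=Pf|_H$, and $T_j=T_{z_j}$. We use two standard facts \cite{coburn}: $[P,f]$ is compact for $f\in C(\overline{\ball}^m)$, and $fP$ is compact if $f$ is bounded and tends to zero at $\sph$. We identify $Q_I$ with $H\ominus\bar I=\bigcap_i\ker T_{p_i}^*$ and write $Q$ for the projection onto it.

Let $H_n$ be the space of homogeneous polynomials of degree $n$, and $H_{\geq n}=\bigoplus_{l\geq n}H_l$. The norm of a compact operator on $H_{\geq n}$ tends to zero with $1/n$. Define a compact operator $h$ by
\[
h=(n+m+1)^{-1/2}\quad\text{on } H_n .
\]
Since $T_j^*=\partial_j/(n+m)$ on $H_n$, we have
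\begin{equation}\label{eq:ccr}
[T_j^*,T_i]=h(\delta_{ij}-T_iT_j^*)h .
\end{equation}
If a bounded operator $Y$ shifts degrees by a fixed amount, then $[h,Y]=O(n^{-3/2})Y$ on $H_n$. Hence
\begin{equation}\label{eq:h}
[h,Y]=hBh^2\qquad\text{for } Y=T_f \text{ or } T_f^*,\quad f\in A.
\end{equation}
In particular $Yh=h(Y+K)$ and $hY=(Y+K)h$. For $f,g\in A$, expand $[T_g^*,T_f]$ by the Leibniz rule, insert \eqref{eq:ccr}, and move the two factors $h$ to the outside. The result is
\begin{equation}\label{eq:bracket}
[T_g^*,T_f]=h\big(T_{\ell(f,g)}+K\big)h,\qquad
\ell(f,g)=\sum_{i,j}(\delta_{ij}-z_i\bar z_j)\,\partial_if\,\overline{\partial_jg}.
\end{equation}
At $z\in\sph$, the number $\ell(f,g)$ is the inner product of the restrictions of $df$ and $dg$ to the complex tangent space $z^\perp$. At $z\in\partial\Omega_I$, transversality implies that $\ker dp=T_zZ_I$ is not contained in the hyperplane $z^\perp$. Therefore
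\begin{equation}\label{eq:onto}
dp: z^\perp\longrightarrow\C^M\quad\text{is onto for every } z\in\partial\Omega_I .
\end{equation}
So the Gram matrix $\big(\ell(p_i,p_j)\big)$ is nonnegative on $\sph$ and positive definite on $\partial\Omega_I$.

\subsection{The basic inequality}
Let $\Lambda$ be the exterior algebra of $\C^M$. Let $\varepsilon_i$ be exterior multiplication by the $i$-th basis vector, and $\iota_i=\varepsilon_i^*$. On $H\otimes\Lambda$, consider the bounded self-adjoint operator
\[
D=T_c,\qquad c=\sum_{i=1}^M(p_i\iota_i+\bar p_i\varepsilon_i).
\]
It reverses the parity of the exterior degree, and $c^2=|p|^2$.

\begin{lemma}\label{lem:basic}
There is $\kappa>0$ such that, for all large $n$,
\[
\|Du\|\geq\kappa\|hu\|,\qquad u\in H_{\geq n}\otimes\Lambda^{\geq1}.
\]
\end{lemma}

\begin{proof}
The $T_{p_i}$ commute and $\iota_i\varepsilon_j+\varepsilon_j\iota_i=\delta_{ij}$, so
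\[
D^2=\sum_iT_{p_i}T_{p_i}^*+\sum_{i,j}[T_{p_j}^*,T_{p_i}]\,\varepsilon_j\iota_i .
\]
As $h\leq1$, we have $T_{p_i}T_{p_i}^*\geq T_{p_i}h^2T_{p_i}^*=h(T_{|p_i|^2}+K)h$. With \eqref{eq:bracket}, this gives
\[
D^2\geq h(T_\sigma+K)h,\qquad \sigma=|p|^2+\sum_{i,j}\ell(p_i,p_j)\,\varepsilon_j\iota_i .
\]
On $\Lambda^q$, each eigenvalue of the last sum is a sum of $q$ eigenvalues of the Gram matrix. Hence $\sigma$ is positive definite on $\Lambda^{\geq 1}$ at every point of $\sph$, say $\sigma\geq2\kappa^2$. Then $T_\sigma+K\geq2\kappa^2$ on $H\otimes\Lambda^{\geq1}$ modulo compact operators. So its compression to $H_{\geq n}\otimes\Lambda^{\geq1}$ is at least $\kappa^2$ for large $n$.
\end{proof}

We now remove finitely many Taylor coefficients, so that the inequality holds on the whole orthogonal complement of the kernel. Let $E$ be the projection onto $H_{\geq n}\otimes\Lambda^{\rm odd}$, and put
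\[
D'=DE+ED.
\]
In the monomial basis, $D-D'$ has only finitely many nonzero entries.

\begin{lemma}\label{lem:gap}
For large $n$, the space $Q_I=Q_I\otimes\Lambda^0$ has finite codimension in $\ker D'$, and
\[
\|hv\|\leq (4/\kappa)\|D'v\|,\qquad v\perp\ker D'.
\]
\end{lemma}

\begin{proof}
Since $D^2$ preserves the exterior degree, $\ker D$ is graded. Its part of degree zero is $Q_I$, and the rest has finite dimension by Lemma \ref{lem:basic}. The first claim follows, because $D'Q=0$ and $D-D'$ has finite rank.

The space $(\ker D')^\perp=\overline{\ran D'}$ lies in the sum of the odd space $\ran E$ and the even space $\overline{\ran DE}$, and we may treat the two separately. On $\ran E$ we use Lemma \ref{lem:basic}. Now let $v=Du$ with $u\in\ran E$. By \eqref{eq:h}, $[h,D]=hBh^2$, and so $[h^2,D]=h(hB+Bh)h^2$. Take $n$ so large that the compact operators $hB$ and $hB+Bh$ have norm at most $\kappa/4$ on $\ran E$. Lemma \ref{lem:basic}, applied to $hu$, gives
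\[
\kappa\|h^2u\|\leq\|Dhu\|\leq\|hv\|+\tfrac{\kappa}{4}\|h^2u\|,
\]
so $\|h^2u\|\leq(2/\kappa)\|hv\|$. Consequently
\[
\|hv\|^2=\langle h^2Du,v\rangle
\leq\|h^2u\|\big(\|EDv\|+\tfrac{\kappa}{4}\|hv\|\big)
\leq\tfrac{2}{\kappa}\|hv\|\,\|D'v\|+\tfrac12\|hv\|^2 .\qedhere
\]
\end{proof}

\subsection{Essential normality}
Fix such an $n$, and let $\Phi=\sgn D'$, where $\sgn0=0$.

\begin{proposition}\label{prop:sign}
Both $Q$ and $\Phi$ commute with all $T_j$ and $T_j^*$ modulo compact operators.
\end{proposition}

\begin{proof}
Let $T=T_j$ or $T_j^*$. By \eqref{eq:bracket}, $[D,T]$ has the form $hBh$. The same is then true for $D'$, and we write $[D',T]=hBh$. Let $\Pi$ be the projection onto $\ker D'$, and $\Pi'=1-\Pi$. For $v\perp\ker D'$,
\begin{equation}\label{eq:corner}
\Pi TD'v=-\Pi[D',T]v .
\end{equation}
By Lemma \ref{lem:gap}, the map $D'v\mapsto hv$ extends to a bounded operator $W$ on $\ran\Pi'$. Thus $\Pi T\Pi'=-\Pi hBW\Pi'$ is compact. This holds for $T^*$ as well, so $[\Pi,T]$ is compact. So is $[Q,T]$, because $\Pi-Q$ has finite rank.

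By the spectral theorem, $\Phi=\frac1\pi\int_{\mathbb R}(D'+it)^{-1}dt$ as a strong principal value. Hence
\begin{equation}\label{eq:integral}
\Pi'[\Phi,T]\Pi'=-\frac1\pi\int_{\mathbb R}\Pi'(D'+it)^{-1}\,[D',T]\,(D'+it)^{-1}\Pi'\,dt .
\end{equation}
The integrand is compact. The integral converges in norm, because $[D',T]=hBh$ and Lemma \ref{lem:gap} gives $\|h(D'\pm it)^{-1}\Pi'\|\leq\min(4/\kappa,1/|t|)$. Since $\Phi=\Pi'\Phi\Pi'$ and $[\Pi',T]$ is compact, $[\Phi,T]$ is compact.
\end{proof}

The module $H$ is essentially normal by \eqref{eq:ccr}. By Proposition \ref{prop:sign}, it is the direct sum of $\bar I$ and $Q_I$ modulo compact operators. This proves Theorem \ref{thm:main}(1).

\section{The index theorem}\label{sec:index}

In this section we prove Theorem \ref{thm:main}(2). We abbreviate $X=\partial\Omega_I$. Functions on $\sph$ act on $L^2(\ball^m)$ through $z\mapsto z/|z|$. The odd Fredholm module $(L^2(\ball^m),2P-1)$ generates $K_1(\sph)\cong\mathbb Z$ by Venugopalkrishna's index formula \cite{venu}. We normalize signs as in \cite{bdt}, so that it is the fundamental class $[\sph]$ in every dimension.

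\subsection{The Thom element}
By \eqref{eq:onto}, $p|_{\sph}$ is a submersion along $X$. After multiplying $p$ by a large constant, we may assume that the set $\{|p|<3\}\subset\sph$ has a retraction $r$ onto $X$ such that $(r,p)$ is a diffeomorphism onto $X\times\{w\in\C^M:|w|<3\}$. This diffeomorphism respects the spin$^c$ structures. Indeed, by \eqref{eq:onto} the $CR$-bundle of $\sph$ along $X$ is the sum of the $CR$-bundle of $X$ and a complex bundle trivialized by $dp$, and the contact form of $\sph$ restricts to that of $X$. Put
\[
U=\{z\in\sph:|p|<2\},\qquad b=1/\max(1,|p|),\qquad a=(1-b^2|p|^2)^{1/2},
\]
and let $\gamma=\pm1$ be the parity operator of $\Lambda$. The triple $(C_0(U)\otimes\Lambda,\,r^*,\,bc)$ defines the Thom element $\tau\in KK(C(X),C(\sph))$.

On $U$, the element $\tau$ is the exterior product of $1_{C(X)}$ with the Bott element of $\C^M$, and $[\sph]$ restricts to $[X]\times[\C^M]$. The Bott element pairs with $[\C^M]$ to give $\pm1$. For these standard facts see \cite[Ch.~10 and 11]{hr}. They give
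\begin{equation}\label{eq:thom}
\tau\otimes_{C(\sph)}[\sph]=\pm[X],
\end{equation}
with a sign that depends only on $m$ and $M$.

We recall Kasparov's formula \cite[Prop.~18.10.1]{blackadar}. Suppose that the operator $F_1$ of one cycle is a self-adjoint contraction, and that $G$ is a connection for a second cycle. Then $F_1+(1-F_1^2)^{1/2}G$ represents the product, provided that it commutes with the algebra modulo compact operators. Let $\chi$ be the characteristic function of $U$, acting on $\mathcal L=L^2(\ball^m)\otimes\Lambda$. The formula applies with $F_1=bc$ and $G=\gamma\chi(2P-1)\chi$. So \eqref{eq:thom} is the class of the odd Fredholm module
\begin{equation}\label{eq:product}
(\chi\mathcal L,\ r^*,\ \chi F_+\chi),\qquad F_+=bc+a\gamma(2P-1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}(2)}
Extend $Q$ and $\Phi$ by zero to $\mathcal L$. We compute in the Calkin algebra of $\mathcal L$. There $P$ commutes with continuous matrix functions, and $Q$ and $\Phi$ commute with $C(\sph)$ by Proposition \ref{prop:sign}. Moreover $D'=cP$, so that
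\begin{equation}\label{eq:relations}
\begin{gathered}
\Phi^2=P-Q,\qquad c\Phi=\Phi c=|p|P,\qquad \gamma\Phi=-\Phi\gamma,\\
\Phi Q=cQ=0,\qquad \gamma Q=Q .
\end{gathered}
\end{equation}
In particular $|p|^2Q=0$. Hence $f\mapsto fQ$ factors through $C(X)$, and this extension is $[Q_I]\in K_1(X)$.

Put $G_\pm=bc\pm a\gamma$, so that $G_\pm^2=1$. Consider the four self-adjoint unitaries
\[
F_\pm=G_\pm P+G_-(1-P),\qquad F'_\pm=\Phi\pm Q+G_-(1-P).
\]
Here $F_+$ is the operator in \eqref{eq:product}, and $F_-=G_-$. All four commute with $C(\sph)$. They also commute with $\chi$. To see this, take $f\in C(\sph)$ equal to $0$ on $\{|p|\leq1\}$ and to $1$ off $U$. By \eqref{eq:relations}, $fQ=0$ and $f\Phi=f|p|^{-1}cP=fG_\pm P$. So if $F$ is one of the four, $f$ annihilates $F-G_-$ on both sides. Then so does $1-\chi=(1-\chi)f$, while $G_-$ commutes with $\chi$.

Any self-adjoint unitary $F$ that commutes with $C(\sph)$ and $\chi$ defines a class $[F]\in K_1(X)$, namely that of the extension $f\mapsto(f\circ r)\,\chi\,(1+F)/2$. We have
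\[
[F_+]=\pm[X],\qquad [F_-]=0,\qquad [F'_+]=[F'_-]+[Q_I].
\]
The first equality is \eqref{eq:thom} and \eqref{eq:product}. The second holds because $G_-$ is a multiplication operator, so that its extension splits. The third holds because $(1+F'_+)/2$ is the orthogonal sum of $(1+F'_-)/2$ and $Q$.

Now \eqref{eq:relations} gives
\[
F_\pm F'_\pm+F'_\pm F_\pm=2b|p|P+2aQ+2(1-P)\geq0 .
\]
We conclude by the positivity argument of Connes and Skandalis \cite{cs}. For $0\leq\theta\leq\pi/2$, the element $F_\pm\cos\theta+F'_\pm\sin\theta$ has square at least $1$. Its sign is a norm continuous path from $F_\pm$ to $F'_\pm$ that commutes with $C(\sph)$ and $\chi$. Hence $[F_\pm]=[F'_\pm]$, and $[Q_I]=\pm[X]$ with the sign of \eqref{eq:thom}.

To find that sign, take $I=(z_{k+1},\dots,z_m)$. In the orthonormal monomial bases, the coordinate operators of $Q_I$ are compact perturbations of those of $L^2_a(\ball^k)$. So $[Q_I]=[\sph^{2k-1}]$, which has infinite order, and the sign is $+$. \qed

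\section{Bergman spaces on the zero variety}\label{sec:variety}

In this section we prove Theorem \ref{thm:main}(3) and Corollary \ref{cor:neumann}. Put $\delta=1-|z|^2$. By transversality, $\delta$ and $-\rho$ are comparable on $\Omega_I$.

\subsection{Preliminaries}
The following observation is a form of \cite[Prop.~4.4]{dty}.

\begin{lemma}\label{lem:fredholm}
If a Fredholm operator $Y$ intertwines two essentially normal modules modulo compact operators, then their extensions are equivalent.
\end{lemma}

\begin{proof}
In the Calkin algebra, $Y$ also intertwines the adjoints of the coordinates, by the Fuglede-Putnam theorem. So $Y^*Y$ commutes with the coordinates, and the unitary $Y(Y^*Y)^{-1/2}$ intertwines them.
\end{proof}

For $x\in Z_I$ in a neighborhood of $\overline{\ball}^m$, the ring $\calo_{\C^m,x}/I\calo_{\C^m,x}$ is a complete intersection of dimension $k\geq2$ with at most an isolated singularity. By Serre's criterion it is reduced and normal \cite[Ch.~18]{eisenbud}. Thus a germ that vanishes on $Z_I$ lies in $I\calo_{\C^m,x}$, and near $\Sigma_I$ every holomorphic function on $\Omega_I^0$ is the restriction of an ambient one.

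On the regular part of $Z_I$, put
\[
d\nu=|dp_1\wedge\dots\wedge dp_M|^{-2}dV_I ,
\]
and let $\calb_s$ be the space of holomorphic functions in $L^2(\Omega_I^0,\delta^sd\nu)$. It is continuously included in $L^2_{a,s}(\Omega_I)$. By the Nullstellensatz there is $N$ such that $|z-x|^N\leq C|dp_1\wedge\dots\wedge dp_M|$ on $Z_I$ near each $x\in\Sigma_I$. So any $f\in L^2_{a,s}(\Omega_I)$ falls into $\calb_s$ once we subtract a polynomial that matches it to order $N$ at $\Sigma_I$. Hence
\begin{equation}\label{eq:codim}
L^2_{a,s}(\Omega_I)=\calb_s+(\text{a finite dimensional space of polynomials}).
\end{equation}
In particular, the inclusion of $\calb_s$ is Fredholm and bounded below. The inclusion of $L^2_{a,s}(\Omega_I)$ in $L^2_{a,s+1}(\Omega_I)$ is compact, by Montel's theorem and the maximum principle near $\Sigma_I$. Therefore $\calb_s\to\calb_{s+1}$ is compact too.

\subsection{Independence of the weight}

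\begin{proposition}\label{prop:weight}
For $s\geq0$, the module $L^2_{a,s}(\Omega_I)$ is essentially normal, and its class in $K_1(\partial\Omega_I)$ does not depend on $s$.
\end{proposition}

\begin{proof}
We use H\"ormander's theorem in the following form \cite[Th.~4.1]{dem82}. Let $\psi$ be smooth and strictly plurisubharmonic on a $k$-dimensional manifold that admits a complete K\"ahler metric. Then every $\dbar$-closed $(k,1)$-form $v$ with $\int|v|^2e^{-\psi}<\infty$ equals $\dbar u$ for some $u$ with $\int|u|^2e^{-\psi}\leq\int|v|^2e^{-\psi}$. Norms and volume are those of $i\partial\dbar\psi$.

The manifold $\Omega_I^0$ is closed in the ball with finitely many points removed, so it admits a complete K\"ahler metric. The residue form $dz_1\wedge\dots\wedge dz_m/dp_1\wedge\dots\wedge dp_M$ trivializes its canonical bundle, and its squared modulus is a constant times $d\nu$. Take $\psi=-t\log\delta$ with $t>0$. For smooth $u\in L^2(\delta^td\nu)$ we obtain
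\begin{equation}\label{eq:hormander}
\dist(u,\calb_t)^2\leq\frac1t\int|\dbar u|_\omega^2\,\delta^td\nu,\qquad
\omega=\frac{i\partial\dbar|z|^2}{\delta}+i\partial\log\delta\wedge\dbar\log\delta .
\end{equation}
The formula for $\omega$ shows that $|d\bar z_j|^2_\omega\leq\delta$ and $|\dbar\log\delta|_\omega\leq1$.

Let $P_s$ be the projection of $L^2(\Omega_I^0,d\nu)$ onto $\delta^{s/2}\calb_s$. Taking $u=\delta^{(s-t)/2}f$ with $f\in\calb_s$ in \eqref{eq:hormander} gives
\begin{equation}\label{eq:angle}
\|(1-P_t)P_s\|\leq\frac{|s-t|}{2\sqrt t},\qquad s\geq0,\ t>0 .
\end{equation}
Using this in both orders and subdividing $[s,t]$, we get $\|P_s-P_t\|\leq\sqrt t-\sqrt s$ for $0<s<t$. So $P_t$ converges in norm to a projection as $t\to0$. The range of the limit contains $\calb_0$ by \eqref{eq:angle}. Any $g$ in that range is the local $L^2$ limit of the holomorphic functions $\delta^{-t/2}P_tg$, and so lies in $\calb_0$. Thus $P_s$ is norm continuous on $[0,\infty)$.

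Next take $u=\bar z_jf$ with $f\in\calb_t$. This gives $\dist(\bar z_jf,\calb_t)\leq t^{-1/2}\|f\|_{\calb_{t+1}}$. Hence the Hankel operators $(1-P_t)\bar z_jP_t$ are compact for $t>0$, and by continuity for $t=0$. Since $dV_I\leq C\,d\nu$, they dominate the Hankel operators of $L^2_{a,t}(\Omega_I)$ on the subspace $\calb_t$ of finite codimension. So both modules are essentially normal. They define extensions of $C(\partial\Omega_I)$, because $\delta P_t$ is compact. It remains to apply Lemma \ref{lem:fredholm} to the inclusion $\calb_s\to L^2_{a,s}(\Omega_I)$, and to $P_t:\ran P_s\to\ran P_t$ for $t$ near $s$.
\end{proof}

\subsection{The restriction operator}

\begin{proposition}\label{prop:restriction}
The restriction $R:L^2_a(\ball^m)\to L^2_{a,M}(\Omega_I)$ is bounded and onto, and $\ker R=\bar I$.
\end{proposition}

\begin{proof}
\emph{Boundedness.} A finite measure $\mu$ on $\ball^m$ satisfies $\int|f|^2d\mu\leq C\|f\|^2$ on $L^2_a(\ball^m)$ if the sets $\{|1-\langle z,\zeta\rangle|<t\}$ have measure $O(t^{m+1})$, uniformly in $\zeta\in\sph$ \cite[Thm.~2.38]{cm}. On such a set, $\delta<2t$ and $|z-\zeta|^2<2t$. For $\mu=\delta^MdV_I$, it is therefore enough to consider small $t$ and $\zeta$ near a given $x\in\partial\Omega_I$. By transversality, $\langle z,\zeta\rangle$ and $k-1$ fixed linear functions are coordinates on $Z_I$ near $x$, uniformly in $\zeta$. In these coordinates the set lies in a polydisc with one radius $t$ and $k-1$ radii $O(\sqrt t)$. Its measure is $O(t^{M+2+k-1})=O(t^{m+1})$.

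\emph{Surjectivity.} We use the Ohsawa-Takegoshi theorem in the following form. Let $\varphi$ be smooth and plurisubharmonic on a ball, with $|p|^2e^\varphi\leq1$. Then a holomorphic function $f$ on the part of $Z_I$ in that ball where $dp$ has rank $M$ extends holomorphically to the ball, with
\[
\int|\tilde f|^2\leq C_M\int|f|^2e^{-M\varphi}d\nu ,
\]
whenever the right side is finite. The constant depends only on $M$. (This is \cite[Thm.~4.1]{dem00} with a flat line bundle, with $\alpha=1$, and with $p$ as a section of the trivial bundle carrying the seminegative metric $e^{\varphi-2}|\cdot|^2$.)

Fix $\lambda>0$ such that $\lambda|z|^2-|p|^2$ is plurisubharmonic on $2\ball^m$. On $t\ball^m$, for $t\geq1$ close to $1$, take
\[
\varphi=-\log\big(|p|^2+\lambda(t^2-|z|^2)\big).
\]
This has the form $-\log(-u)$ with $u$ negative and plurisubharmonic, so it is plurisubharmonic. Clearly $|p|^2e^\varphi\leq1$. We obtain extensions with
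\begin{equation}\label{eq:ot}
\int_{t\ball^m}|\tilde f|^2\leq C_M\lambda^M\int_{Z_I\cap t\ball^m}|f|^2(t^2-|z|^2)^Md\nu .
\end{equation}
The case $t=1$ shows that $\ran R\supset\calb_M$. By \eqref{eq:codim}, $R$ is onto.

\emph{The kernel.} Clearly $\bar I\subset\ker R$. Let $g$ be a polynomial that vanishes to order $N$ on $\Sigma_I$, and let $\tilde g$ be the extension of $g|_{Z_I}$ given by \eqref{eq:ot} with $t>1$. By reducedness and Cartan's Theorem B, $g-\tilde g=\sum p_ig_i$ with $g_i$ holomorphic on $t\ball^m$. So $g-\tilde g\in\bar I$ and $\|Qg\|\leq\|\tilde g\|$. Letting $t\to1$ gives
\[
\|Qg\|\leq C\|Rg\|_{\calb_M}\leq C'\|Rg\|_{L^2_{a,M}(\Omega_I)} .
\]
This extends to all $g\in L^2_a(\ball^m)$ that vanish to order $N$ on $\Sigma_I$, since the polynomials in a closed subspace of finite codimension are dense in it. Now suppose that $Rf=0$. The germs of $f$ at $\Sigma_I$ lie in the ideals generated by $I$, so there is $q\in I$ such that $f-q$ vanishes to order $N$ on $\Sigma_I$. Then $Qf=Q(f-q)=0$.
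\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(3) and Corollary \ref{cor:neumann}}
By Proposition \ref{prop:restriction}, $R$ is a module isomorphism of $Q_I$ onto $L^2_{a,M}(\Omega_I)$. Theorem \ref{thm:main}(3) now follows from part (1), Proposition \ref{prop:weight}, and Lemma \ref{lem:fredholm}.

For the corollary, $\dbar$ has its maximal domain on the $L^2$ forms of type $(0,*)$ on $\Omega_I^0$, and $D_N$ is the part of the self-adjoint operator $\dbar+\dbar^*$ that maps even forms to odd forms. The singularities are isolated and the boundary is smooth and strongly pseudoconvex. Under these conditions the $\dbar$-Laplacian has compact resolvent on $(0,q)$-forms for $q\geq1$, by \cite[Thm.~1.1 and 1.2]{or} and Kohn's theorem. Hence $\dbar+\dbar^*$ has a compact inverse on the orthogonal complement of its kernel. Multiplication by $z_j$ or $\bar z_j$ preserves its domain and has bounded commutator with it. Formulas \eqref{eq:corner} and \eqref{eq:integral}, with $\dbar+\dbar^*$ in place of $D'$, then show that the phase of $D_N$ commutes with $C(\overline\Omega_I)$ modulo compact operators.

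This phase is a compact perturbation of $D_N(1+D_N^*D_N)^{-1/2}$, and its cokernel has finite dimension. Up to a finite dimensional space its kernel is $L^2_{a,0}(\Omega_I)$, on which functions vanishing on $\partial\Omega_I$ act compactly. It is therefore a relative cycle in the sense of Baum and Douglas. The boundary of such a cycle is the class of its kernel minus that of its cokernel \cite{bd}, \cite{bdt}. By Theorem \ref{thm:main},
\[
\partial[D_N]=[L^2_{a,0}(\Omega_I)]=[Q_I]=[\partial\Omega_I].
\]
This proves Corollary \ref{cor:neumann}. \qed

\section{Concluding remarks}

Assumption \ref{ass} enters Sec.~\ref{sec:koszul} and \ref{sec:index} only through \eqref{eq:onto}. The condition $k\geq2$ is used only for normality in Sec.~\ref{sec:variety}. So parts (1) and (2) of Theorem \ref{thm:main} also hold for curves.

On the other hand, the proof of Lemma \ref{lem:basic} needs the number of generators to equal the codimension. With more generators the Gram matrix degenerates on $\partial\Omega_I$. The method therefore does not recover the essential normality theorems of \cite{dw}, \cite{bruce}, \cite{dft1}, and \cite{dft2} in their full generality.

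\end{document}
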